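\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Equiv}{\mathsf{Equiv}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\N}{\boldsymbol{N}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Interpretability orders and the universe of sets]{The interpretability orders of varieties and logics\\ interpret the universe of sets}
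\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the universe of sets is first-order interpretable, without parameters, in the lattice $\Var$ of interpretability types of varieties, in the poset $\Log$ of all logics, and in the lattice $\Equiv$ of equivalential logics. Hence the first-order theory of each of these orders is computably equivalent to that of the universe, and each order determines the model of set theory in which it is formed. The main tool is an approximation of arbitrary varieties and logics from below by meet-prime ones.
\end{abstract}

\maketitle

\section{Introduction}

A variety $\V$ is \emph{interpretable} in a variety $\W$ when the operations of $\V$ can be defined by terms of $\W$ in such a way that the equations of $\V$ hold. Identifying mutually interpretable varieties, one obtains the lattice $\Var$ of \emph{interpretability types} \cite{GT,Neu}, in which Maltsev conditions appear as filters. Jansana and Moraschini \cite{JM1} introduced a parallel order for propositional logics, the \emph{poset of all logics} $\Log$, whose filters play the same role for the Leibniz hierarchy \cite{JM2}. They proved that $\Log$ has infima of sets but lacks some binary suprema, and that the equivalential logics form a lattice $\Equiv$ inside it.

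Much of the work on these orders decides particular order-theoretic statements. For instance, $\Var$ is not modular \cite{GT}, it has a covering pair \cite{McK}, it has arbitrarily large antichains \cite{TB}, and the types of congruence permutable varieties and of Taylor varieties form prime filters \cite{BGMZ,GMZ}. Behind such results lies the question of how complicated these orders are as a whole. For the classical degree structures the corresponding question has an exact answer. The first-order theory of the Turing degrees is equivalent to second-order arithmetic \cite{Sim,SW}, and those of the Medvedev and Muchnik lattices are equivalent to third-order arithmetic \cite{LNS,Sha}. For $\Var$, $\Equiv$, and $\Log$ we know of no earlier result of this kind, not even undecidability.

We show that the three orders are as complicated as a class defined in set theory can be.

\begin{Theorem}\label{Thm:main}
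Let $\PP$ be $\Var$, $\Equiv$, or $\Log$. The universe of sets $\langle V,\in\rangle$ is first-order interpretable in $\langle\PP,\leq\rangle$ without parameters.
\end{Theorem}

Explicitly, we give formulas in the language $\{\leq\}$ that define a class of quintuples, an equivalence relation on it, and a binary relation on the quotient. We then prove in ZFC that the resulting structure is isomorphic to $\langle V,\in\rangle$. Thus every statement of set theory, from the Riemann hypothesis to the existence of a measurable cardinal, is equivalent to a first-order statement about the lattice $\Var$. It also follows that $\Var$, $\Equiv$, and $\Log$ are first-order interpretable in one another, and that different transitive models of ZFC have non-isomorphic versions of each of them (Section \ref{Sec:theories}).

The proof rests on a structural result of independent interest (Theorem \ref{Thm:approx}). Given a variety or logic $T$ and a cardinal $\kappa$, we construct a weakening $T^\kappa$ which says: \emph{there are $\kappa$ unary operations, and if two of them coincide, then $T$ holds}. By the pigeonhole principle, a variety or logic with fewer than $\kappa$ unary terms interprets $T^\kappa$ only if it interprets $T$. On the other hand, $T^\kappa$ is always meet-prime. This lets us attach prime elements to given ones in any prescribed pattern, and so to code relations between sets of any size.

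Several ingredients come from earlier work. Coding a set as the collection of irreducible elements that meet to a given element is the device used by Shafer \cite{Sha} for the Medvedev lattice, and the overall plan follows the coding method of Slaman and Woodin \cite{SW}. The link between meets in $\Var$ and decomposition terms goes back to \cite{GT,Tay}. Large antichains are obtained, as in \cite{TB}, from universality theorems of the kind collected in \cite{PT}. The role of $T^\kappa$ is analogous to that of the sparse incomparability lemma for finite graphs \cite{NR}.

\section{Varieties and logics}\label{Sec:prelim}

We follow the conventions of \cite{JM1}, and refer to \cite{Font} for abstract algebraic logic. In particular, languages have no nullary symbols, and a logic is a substitution-invariant consequence relation on the formulas in some infinite set of variables. A \emph{translation} $\tau$ of a language $\LL$ into a language $\LL'$ assigns an $n$-ary term of $\LL'$ to each $n$-ary symbol of $\LL$. It turns every $\LL'$-algebra $\A$ into an $\LL$-algebra $\A^\tau$ with the same universe, and every matrix $\langle\A,F\rangle$ into $\langle\A^\tau,F\rangle$.

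For $F\subseteq A$, the \emph{Leibniz congruence} $\Omega^{\A}F$ is the largest congruence of $\A$ for which $F$ is a union of blocks. In this paper, a \emph{model} of a logic $\vdash$ is a matrix $\langle\A,F\rangle$ such that $F$ is a deductive filter of $\vdash$ and
\begin{equation}\label{Eq:Suszko}
\bigcap\{\Omega^{\A}G : G\supseteq F \text{ is a deductive filter of $\vdash$ on }\A\}
\end{equation}
is the identity relation. These are the members of the class $\mathsf{Mod}^{\equiv}(\vdash)$ of \cite{JM1}. If $F$ is any deductive filter on $\A$, the quotient of $\langle\A,F\rangle$ by $\Omega^{\A}F$ is a model. A \emph{model} of a variety is one of its members.

Let $S$ and $T$ be two varieties or two logics. An \emph{interpretation} of $S$ in $T$ is a translation that turns every model of $T$ into a model of $S$. If there is one, we write $S\leq T$. The posets associated with this preorder are $\Var$ and $\Log$. We represent their elements by sets, using Scott's trick, so that they are definable classes. We often write $T$ for the element represented by $T$. To avoid confusion, the model-theoretic notion in Theorem \ref{Thm:main} is always called \emph{first-order} interpretability.

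Let $\Log^+$ and $\Equiv$ be the subposets of $\Log$ formed by the logics with theorems and by the equivalential logics. We have $\Equiv\subseteq\Log^+$. By a \emph{theory} we mean a variety or a logic with theorems. The designated set of a model of a logic with theorems is non-empty. Each of $\Var$, $\Equiv$, and $\Log^+$ has a maximum $1$, and a theory represents $1$ exactly when all its models have one element.

Given languages $\LL_i$ ($i\in I$), the $n$-ary symbols of $\bigotimes_i\LL_i$ are the sequences $\langle t_i : i\in I\rangle$ in which $t_i$ is a term of $\LL_i$ in $x_1,\dots,x_n$. The \emph{non-indexed product} $\bigotimes_i\A_i$ has universe $\prod_iA_i$, and these symbols act on it coordinatewise. For matrices, the designated set is the product of the designated sets. A substructure of a non-indexed product is \emph{subdirect} if its projections are surjective.

For varieties $\V_i$, the variety $\bigotimes_i\V_i$ generated by the non-indexed products of their members is their infimum in $\Var$. An equation holds in it if and only if its $i$-th coordinate holds in $\V_i$ for every $i$. The members of $\V_1\otimes\V_2$ are the isomorphic copies of the algebras $\A_1\otimes\A_2$ with $\A_i\in\V_i$ \cite{GT,Tay}. For logics we need the following results, numbered as in the arXiv version of \cite{JM1}.

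\begin{Theorem}[\cite{JM1}]\label{Thm:JM}\
\begin{enumerate}[\normalfont(i)]
\item Every set of logics $\vdash_i$ has an infimum $\bigotimes_i{\vdash_i}$ in $\Log$, in the language $\bigotimes_i\LL_i$. Both $\Log^+$ and $\Equiv$ are closed under these infima \textup{(4.6, 4.9, 6.5)}.
\item Up to isomorphism, the models of $\bigotimes_i{\vdash_i}$ are the subdirect substructures of the non-indexed products of models of the $\vdash_i$. In the case of two logics, they are the non-indexed products themselves \textup{(4.5, 4.14)}.
\item $\Log$ has a unique coatom, and $\Log^+$ consists of the elements not below it \textup{(7.3)}.
\item If $\vdash$ is induced by a class of matrices whose algebras lie in a variety $\W$, then the algebras of its models lie in $\W$ \textup{(2.6)}.
\item A logic is equivalential if and only if, for some non-empty set $\Delta(x,y)$ of formulas, it satisfies the following rules for every connective $g$:
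\begin{equation}\label{Eq:equiv}
\emptyset\rhd\Delta(x,x),\qquad x,\Delta(x,y)\rhd y,\qquad \textstyle\bigcup_i\Delta(x_i,y_i)\rhd\Delta(g(\vec x),g(\vec y)).
\end{equation}
In this case $\Omega^{\A}F=\{\langle a,b\rangle:\Delta^{\A}(a,b)\subseteq F\}$ for every deductive filter $F$, and $\langle\A,F\rangle$ is a model exactly when this is the identity relation \textup{(2.7)}.
\end{enumerate}
\end{Theorem}

\section{Coding sets in a semilattice}\label{Sec:coding}

In this section $\PP$ is any partially ordered class in which all sets have infima. The infimum of the empty set is the maximum $1$. We isolate three conditions under which $\PP$ interprets the universe.

\begin{Definition}\
\begin{enumerate}[\normalfont(i)]
\item An element $p\neq1$ is \emph{prime} if $a\wedge b\leq p$ implies that $a\leq p$ or $b\leq p$.
\item A prime $p$ is a \emph{factor} of $x$ if $x=p\wedge y$ for some $y\nleq p$. We call $y$ a \emph{cofactor} of $p$, and denote the class of factors of $x$ by $\Fac(x)$.
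\item A family $\langle p_i:i\in I\rangle$ is \emph{independent} if $\bigwedge_{j\neq i}p_j\nleq p_i$ for every $i\in I$.
\item An element $x$ is \emph{tame} if $\Fac(x)$ has an upper bound different from $1$ and, for all $q_1,q_2,q_3\neq1$, there is $h$ such that $x\nleq h$ and $h\nleq q_k$ for $k=1,2,3$.
\end{enumerate}
\end{Definition}

Being prime, being a factor of a given element, and being tame are first-order properties.

\begin{Theorem}\label{Thm:abstract}
Suppose that $\PP$ satisfies the following conditions.
\begin{enumerate}[\normalfont(C1)]
\item $\Fac(x)$ is a set for every $x$.
\item For every set $X\subseteq\PP$ there is a map $s\colon X\to\PP$ such that $s(x)$ is prime and $s(x)\leq x$ for every $x\in X$ and, for all $Y\subseteq X$ and $w\in X$,
\[
\text{if }\bigwedge s[Y]\leq w\text{, then }\bigwedge Y\leq w.
\]
\item For every non-empty set $I$ and every finite $Q\subseteq\PP\smallsetminus\{1\}$ there is an independent family of primes $\langle r_i:i\in I\rangle$ whose infimum is tame and such that no $r_i$ lies below a member of $Q$.
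\end{enumerate}
Then $\langle V,\in\rangle$ is first-order interpretable in $\PP$ without parameters.
\end{Theorem}

The proof takes two lemmas. The first one holds without (C1)--(C3), and provides quantification over subsets.

\begin{Lemma}\label{Lem:factors}\
\begin{enumerate}[\normalfont(i)]
\item If $p$ and $q$ are distinct factors of $x$, then every cofactor of $p$ lies below $q$.
\item If $Z\subseteq\Fac(x)$ is a set, then $Z=\{p\in\Fac(x):\bigwedge Z\leq p\}$. In particular, distinct factors of $x$ are incomparable.
\item If $\langle p_i:i\in I\rangle$ is an independent family of primes, then $\Fac(\bigwedge_ip_i)=\{p_i:i\in I\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Let $y$ and $y'$ be cofactors of $p$ and $q$. As $p\wedge y\leq q$, it suffices to exclude that $p\leq q$. Suppose that $p\leq q$. From $q\wedge y'\leq p$ we obtain $q\leq p$ or $y'\leq p\leq q$. Both are impossible.

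(ii): If $p\in\Fac(x)\smallsetminus Z$ has cofactor $y$, then $y\leq\bigwedge Z$ by (i). Hence $\bigwedge Z\nleq p$.

(iii): Each $p_i$ is a factor, with cofactor $\bigwedge_{j\neq i}p_j$. If there were another factor $p$, with cofactor $y$, then (i) would give $y\leq\bigwedge_ip_i\leq p$.
\end{proof}

Given $x,x'$ and a triple $\vec z=\langle z_0,z_1,z_2\rangle$, the \emph{relation coded by $\vec z$} between $\Fac(x)$ and $\Fac(x')$ consists of the pairs $\langle p,p'\rangle\in\Fac(x)\times\Fac(x')$ for which
\begin{equation}\label{Eq:code}
\exists c\in\Fac(z_0)\ \exists a\in\Fac(z_1)\ \exists b\in\Fac(z_2)\ \ (a\leq c\wedge p\ \text{ and }\ b\leq c\wedge p').
\end{equation}

\begin{Lemma}\label{Lem:coding}
Assume \textup{(C1)--(C3)}. If $x$ and $x'$ are tame, then every relation $R\subseteq\Fac(x)\times\Fac(x')$ is coded by a triple.
\end{Lemma}

\begin{proof}
Since $\Fac(1)=\emptyset$, the empty relation is coded. So let $R=\{\langle p_i,p_i'\rangle:i\in I\}$ with $I$ a non-empty set. Choose upper bounds $q_1,q_2\neq1$ of $\Fac(x)$ and $\Fac(x')$. Let $\langle r_i:i\in I\rangle$ be given by (C3) for $Q=\{q_1,q_2\}$. By Lemma \ref{Lem:factors}(iii) and tameness, the $r_i$ have an upper bound $q_3\neq1$. Set
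\[
Z=\Fac(x)\cup\Fac(x')\cup\{r_i:i\in I\}.
\]
As $x$ and $x'$ are tame, there are $h_1$ and $h_2$, neither below any $q_k$, such that $x\nleq h_1$ and $x'\nleq h_2$. Let $h=h_1\wedge h_2$. Then $x\nleq h$ and $x'\nleq h$. Moreover, $h$ lies below no member of $Z$, because every member of $Z$ is a prime below some $q_k$.

Apply (C2) to $Z\cup\{h\wedge r_i:i\in I\}$, obtaining a map $s$, and set $c_i=s(h\wedge r_i)$. These primes have the following properties.
\begin{enumerate}[\normalfont(a)]
\item \emph{No $c_i$ lies below a factor $p$ of $x$ or of $x'$.} Otherwise $h\wedge r_i\leq p$ by (C2), so that $h\leq p$ or $r_i\leq p$. Both are false.
\item \emph{Neither $x$ nor $x'$ lies below any $c_i$.} This is because $c_i\leq h$.
\item \emph{The family $\langle c_i:i\in I\rangle$ is independent.} If $\bigwedge_{j\neq i}c_j\leq c_i$, then $\bigwedge_{j\neq i}c_j\leq r_i$, and (C2) gives $h\wedge\bigwedge_{j\neq i}r_j\leq r_i$. This is impossible, as $r_i$ is prime, $h\nleq r_i$, and the $r_j$ are independent.
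\end{enumerate}

Next apply (C2) to $\Fac(x)\cup\{c_i:i\in I\}\cup\{p_i\wedge c_i:i\in I\}$, obtaining a map $s'$, and set $a_i=s'(p_i\wedge c_i)$. Then $a_i\leq p_i$ and $a_i\leq c_i$. Moreover:
\begin{enumerate}[\normalfont(a)]\setcounter{enumi}{3}
\item \emph{If $a_i\leq p\in\Fac(x)$, then $p=p_i$.} Indeed, $p_i\wedge c_i\leq p$ by (C2). Hence $p_i\leq p$ by (a), and $p_i=p$ by Lemma \ref{Lem:factors}(ii).
\item \emph{If $a_i\leq c_j$, then $i=j$.} Indeed, $p_i\wedge c_i\leq c_j$ by (C2). As $x\leq p_i$, property (b) gives $c_i\leq c_j$, and (c) gives $i=j$.
\item \emph{The family $\langle a_i:i\in I\rangle$ is independent.} If $\bigwedge_{j\neq i}a_j\leq a_i\leq c_i$, then (C2) gives
\[
x\wedge\bigwedge_{j\neq i}c_j\leq\bigwedge_{j\neq i}(p_j\wedge c_j)\leq c_i.
\]
Since $c_i$ is prime, this contradicts (b) and (c).
\end{enumerate}
In the same way we obtain primes $b_i\leq p_i'\wedge c_i$ that satisfy (d)--(f) with respect to $x'$.

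Let $z_0=\bigwedge_ic_i$, $z_1=\bigwedge_ia_i$, and $z_2=\bigwedge_ib_i$. By Lemma \ref{Lem:factors}(iii), their factors are the $c_i$, the $a_i$, and the $b_i$, respectively. By (d) and (e), condition \eqref{Eq:code} holds exactly when $\langle p,p'\rangle=\langle p_i,p_i'\rangle$ for some $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:abstract}]
Call a quintuple $\langle x,\vec z,t\rangle$ a \emph{name} if $x$ is tame, $t\in\Fac(x)$, and the relation $E$ coded by $\vec z$ on $\Fac(x)$ is well-founded. This is a first-order property. Indeed, by (C1) and Lemma \ref{Lem:factors}(ii), well-foundedness means that, for every $y$, the set $\{p\in\Fac(x):y\leq p\}$ is empty or has an $E$-minimal element. Define $\pi(p)=\{\pi(q):q\mathrel Ep\}$ by recursion on $E$, and call $\pi(t)$ the \emph{value} of the name.

Every set $u$ is a value. To see this, let $I$ be the transitive closure of $\{u\}$. By (C3) and Lemma \ref{Lem:factors}(iii), there is a tame $x$ whose factors are in bijection with $I$. By Lemma \ref{Lem:coding}, the copy of the membership relation of $I$ on $\Fac(x)$ is coded. Taking for $t$ the copy of $u$, we obtain a name with value $u$.

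Consider two names $\langle x,\vec z,t\rangle$ and $\langle x',\vec z\,',t'\rangle$, with relations $E,E'$ and maps $\pi,\pi'$. Call $R\subseteq\Fac(x)\times\Fac(x')$ a \emph{bisimulation} if, whenever $p\mathrel Rp'$, every $E$-predecessor of $p$ is $R$-related to an $E'$-predecessor of $p'$, and conversely. In this case, $p\mathrel Rp'$ implies $\pi(p)=\pi'(p')$, by induction on $E$. On the other hand, $\{\langle p,p'\rangle:\pi(p)=\pi'(p')\}$ is a bisimulation, and it is coded by Lemma \ref{Lem:coding}. Therefore the two names have the same value if and only if some triple codes a bisimulation containing $\langle t,t'\rangle$. Likewise, the value of the first name belongs to that of the second if and only if some triple codes a bisimulation containing $\langle t,p'\rangle$ for some $p'\mathrel{E'}t'$.

Both conditions are first-order. Thus the value map is an isomorphism from the names, modulo a definable equivalence and equipped with a definable relation, onto $\langle V,\in\rangle$.
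\end{proof}

From now on, $\PP$ is one of $\Var$, $\Equiv$, and $\Log^+$. Our task is to verify (C1), (C2), and (C3).

\section{Decomposition terms}

Let $\tau$ be an interpretation of a product $S_1\otimes S_2$ of theories in a theory $T$. The \emph{decomposition term} of $\tau$ is the image $d(x_1,x_2)$ of the binary symbol $\langle x_1,x_2\rangle$. For every model $M$ of $T$, we can identify $M^\tau$ with $M_1\otimes M_2$, where $M_i$ is a model of $S_i$. Under this identification,
\begin{equation}\label{Eq:dec}
d(\langle a_1,a_2\rangle,\langle b_1,b_2\rangle)=\langle a_1,b_2\rangle.
\end{equation}

\begin{Lemma}\label{Lem:prime}
Let $T\neq1$ be a theory in $\PP$. Suppose that every binary term that is idempotent in all models of $T$ is equivalent, in all of them, to one and the same variable. Then $T$ is prime in $\PP$.
\end{Lemma}

\begin{proof}
Let $\tau$ be an interpretation of $S_1\otimes S_2$ in $T$. Its decomposition term is idempotent by \eqref{Eq:dec}, so by symmetry we may assume that it is equivalent to $x_1$. Then $M_2$ has one element for every model $M$ of $T$. In the case of logics this element is designated. Hence the translation $f\mapsto\tau(\langle f(\vec x),x_1\rangle)$ turns $M$ into a copy of $M_1$, and $S_1\leq T$.
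\end{proof}

\begin{Proposition}\label{Prop:C1}
$\PP$ satisfies \textup{(C1)}.
\end{Proposition}

\begin{proof}
Fix a theory $T$ representing $x$. Say that a term $d$ of $T$ is \emph{associated} with $p\in\Fac(x)$ if it is the decomposition term of an interpretation of $S_1\otimes S_2$ in $T$, where $S_1$ represents $p$ and $S_2$ represents a cofactor of $p$. Every factor has an associated term, and the terms form a set. So it suffices to show that no term is associated with two factors.

Suppose that $d$ is associated with distinct factors $p$ and $p'$, by means of interpretations $\tau$ of $S_1\otimes S_2$ and $\tau'$ of $S_1'\otimes S_2'$. Let $M$ be a model of $T$, and write $M^\tau=M_1\otimes M_2$ and $M^{\tau'}=M_1'\otimes M_2'$. By \eqref{Eq:dec}, in either decomposition two elements $a,b$ have the same first coordinate if and only if $d(a,b)=b$, and the same second coordinate if and only if $d(a,b)=a$. We may therefore identify the universes of $M_i$ and $M_i'$. In the case of logics their designated sets agree as well, being the projections of the non-empty designated set of $M$. It follows that the translation
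\[
\langle f,g\rangle\longmapsto d\big(\tau'(\langle f,x_1\rangle),\tau(\langle x_1,g\rangle)\big)
\]
turns $M$ into $M_1'\otimes M_2$. Hence $p'\wedge y\leq x$, where $y$ is the cofactor of $p$ represented by $S_2$. But $y\leq p'$ by Lemma \ref{Lem:factors}(i), so that $y\leq x\leq p$, a contradiction.
\end{proof}

\section{Switching varieties}

All the primes that we construct come from the following kind of presentation.

\begin{Definition}
Consider a language whose symbols are divided into \emph{markers}, \emph{switches}, and \emph{inert} symbols. Markers are unary. Each switch $\sigma$ has an arity $m+1\geq2$ and a \emph{rank} in $\omega$. It comes with two distinct markers $u$ and $v$, called \emph{its} markers, and two terms $l(x_1,\dots,x_m)$ and $r(x_1,\dots,x_m)$ in which all switches have smaller rank. The variety axiomatized by the equations
\begin{equation}\label{Eq:switch}
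\sigma(u(z),\vec x)\approx l(\vec x),\qquad\sigma(v(z),\vec x)\approx r(\vec x),
\end{equation}
for all switches $\sigma$, is called a \emph{switching variety}.
\end{Definition}

Let $\W$ be a switching variety. A term is \emph{normal} if it has no subterm that is an instance of a left-hand side of \eqref{Eq:switch}. We turn the set of normal terms in countably many variables into an algebra $\N$. If $g$ is a symbol and the term $g(\vec t\,)$ is normal, we set $g^{\N}(\vec t\,)=g(\vec t\,)$. The remaining cases are defined by recursion on the rank, with the notation of \eqref{Eq:switch}:
\[
\sigma^{\N}(u(t),\vec t\,)=l^{\N}(\vec t\,),\qquad\sigma^{\N}(v(t),\vec t\,)=r^{\N}(\vec t\,).
\]
In these cases we say that the switch \emph{fires}. Observe that if a substitution instance of a term is normal, then it is the value of that term in $\N$ under the corresponding assignment.

\begin{Lemma}\label{Lem:normal}\
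\begin{enumerate}[\normalfont(i)]
\item $\N\in\W$, and every term is equivalent in $\W$ to a normal term with no new variables.
\item Let $\theta$ be a congruence of $\N$ that does not identify a variable with a term that is not a variable. Every binary term that is idempotent in $\N/\theta$ is equivalent in $\W$ to a variable.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): The equations \eqref{Eq:switch} hold in $\N$ by definition. We claim that, for every symbol $g$ and normal terms $\vec t$, the variety $\W$ satisfies $g(\vec t\,)\approx g^{\N}(\vec t\,)$, and the right-hand side has no new variables. This is trivial unless $g$ is a switch that fires. In that case it follows from \eqref{Eq:switch} by induction on the rank, with an inner induction on the term $l$ or $r$. An induction on terms then proves the statement.

(ii): By (i) we may assume that the term $d(x,y)$ is normal. Replacing variables by variables preserves normality, so the term $d(x,x)$ is its own value in $\N$. As it is $\theta$-related to $x$, it is a variable. Hence so is $d$.
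\end{proof}

By Lemmas \ref{Lem:prime} and \ref{Lem:normal}, every switching variety is prime in $\Var$.

\section{Approximation by primes}

This section is devoted to the following result.

\begin{Theorem}\label{Thm:approx}
$\PP$ satisfies \textup{(C2)}.
\end{Theorem}

We begin with the construction for varieties. Let $\V$ be a variety in a language $\LL$, and let $\kappa$ be an infinite cardinal. We define languages $\LL_0\subseteq\LL_1\subseteq\cdots$ together with a translation $t\mapsto t^\circ$ into $\LL$.
\begin{itemize}
\item The inert symbols of $\LL_0$ are the symbols of $\LL$, which translate to themselves, and a new binary symbol $e_\delta$ for every binary term $\delta$ of $\LL$, which translates to $\delta$. The markers of $\LL_0$ are new symbols $u_\alpha$ ($\alpha<\kappa$), with $u_\alpha(x)^\circ=x$.
\item For all $\alpha<\beta<\kappa$, $m\geq1$, and terms $l,r$ of $\LL_n$ in $x_1,\dots,x_m$ such that $\V\vDash l^\circ\approx r^\circ$, the language $\LL_{n+1}$ has a new switch $\sigma$ of rank $n$, with markers $u_\alpha,u_\beta$ and terms $l,r$. We set $\sigma(z,\vec x)^\circ=l^\circ(\vec x)$.
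\end{itemize}
Let $\V^\kappa$ be the resulting switching variety, in the language $\bigcup_n\LL_n$. For an $\LL$-algebra $\B$, let $\B^\circ$ be its expansion along the translation.

\begin{Lemma}\label{Lem:collapse}
If $\B\in\V$, then $\B^\circ\in\V^\kappa$. Conversely, if $\A\in\V^\kappa$ and $u_\alpha^{\A}=u_\beta^{\A}$ for some $\alpha<\beta$, then $\A=\B^\circ$ for some $\B\in\V$.
\end{Lemma}

\begin{proof}
The equations \eqref{Eq:switch} translate to $l^\circ\approx l^\circ$ and $l^\circ\approx r^\circ$, which hold in $\V$. This proves the first statement. If $u_\alpha^{\A}=u_\beta^{\A}$, then the switches with these markers show that $\A\vDash l\approx r$ whenever $\V\vDash l^\circ\approx r^\circ$. This applies to the equations of $\V$, and to $g(\vec x)\approx g(\vec x)^\circ$ for every symbol $g$. So the $\LL$-reduct $\B$ of $\A$ belongs to $\V$, and $\A=\B^\circ$.
\end{proof}

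\begin{proof}[Proof of Theorem \ref{Thm:approx} for $\Var$]
Choose a variety $\V_x$ representing each $x\in X$. Let $\kappa$ exceed the number of unary terms of every $\V_x$, and set $s(x)=\V_x^\kappa$. This element is prime, and $s(x)\leq x$ by Lemma \ref{Lem:collapse}.

Let $Y\subseteq X$ and $w\in X$, and let $\tau$ be an interpretation of $\bigotimes_{y\in Y}\V_y^\kappa$ in $\V_w$. Write $\bar u_\alpha$ for the symbol all of whose coordinates are $u_\alpha(x_1)$. By the choice of $\kappa$, there are $\alpha<\beta$ with $\tau(\bar u_\alpha)=\tau(\bar u_\beta)$. We show that the restriction of $\tau$ to the language of $\bigotimes_{y}\V_y$ is an interpretation of this variety in $\V_w$.

Let $l(\vec x)\approx r(\vec x)$ be an equation of $\bigotimes_y\V_y$. Its coordinates $l_y\approx r_y$ hold in $\V_y$, so $\V_y^\kappa$ has a switch $\sigma_y$ with markers $u_\alpha,u_\beta$ and terms $l_y,r_y$. The symbol $\bar\sigma=\langle\sigma_y:y\in Y\rangle$ satisfies
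\[
\bar\sigma(\bar u_\alpha(z),\vec x)\approx l(\vec x)\quad\text{and}\quad\bar\sigma(\bar u_\beta(z),\vec x)\approx r(\vec x)
\]
in $\bigotimes_y\V_y^\kappa$. The two left-hand sides have the same image under $\tau$. Hence $\V_w\vDash\tau(l)\approx\tau(r)$.
\end{proof}

We turn to logics. Let $\vdash$ be a logic with theorems in a language $\LL$, and let $\W=\V^\kappa$, where $\V$ is the variety of all $\LL$-algebras. If $\PP=\Log^+$, set $\Delta=\emptyset$. If $\PP=\Equiv$, take $\vdash$ to be equivalential and let $\Delta$ be a set as in Theorem \ref{Thm:JM}(v). Let $\vdash^\kappa$ be the logic, in the same variables as $\vdash$, induced by all the matrices $\langle\A,F\rangle$ with $\A\in\W$ that satisfy:
\begin{enumerate}[\normalfont(R1)]
\item the rule $\Gamma\rhd u_0(\varphi)$, whenever $\Gamma\vdash\varphi$;
\item if $\Delta\neq\emptyset$, the rules \eqref{Eq:equiv} for the set $\{e_\delta(x,y):\delta\in\Delta\}$ and all connectives of $\W$.
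\end{enumerate}
By (R1) the logic $\vdash^\kappa$ has theorems, and by (R2) it is equivalential when $\Delta\neq\emptyset$. So it represents an element of $\PP$. The algebras of its models lie in $\W$, by Theorem \ref{Thm:JM}(iv).

\begin{Lemma}\label{Lem:logic}\
\begin{enumerate}[\normalfont(i)]
\item ${\vdash^\kappa}\leq{\vdash}$.
\item If $\langle\A,F\rangle$ is a model of $\vdash^\kappa$ and $u_\alpha^{\A}=u_\beta^{\A}$ for some $\alpha<\beta$, then its $\LL$-reduct is a model of $\vdash$.\item $\vdash^\kappa$ is prime in $\PP$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Note that an $\LL$-algebra $\B$ and its expansion $\B^\circ$ have the same congruences, and therefore the same Leibniz congruences.

(i): Let $\langle\B,F\rangle$ be a model of $\vdash$. We have $\B^\circ\in\W$. For every deductive filter $G$ of $\vdash$ on $\B$, the matrix $\langle\B^\circ,G\rangle$ satisfies (R1), because $u_0$ is the identity. It satisfies (R2), because $\Delta$ defines the Leibniz congruence of $G$ when $\Delta\neq\emptyset$. Thus every deductive filter of $\vdash$ on $\B$ is one of $\vdash^\kappa$ on $\B^\circ$. So the intersection \eqref{Eq:Suszko} for $\vdash^\kappa$ is contained in that for $\vdash$, and $\langle\B^\circ,F\rangle$ is a model of $\vdash^\kappa$.

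(ii): By Lemma \ref{Lem:collapse} we have $\A=\B^\circ$, where $\B$ is the $\LL$-reduct of $\A$. In particular, $u_0^{\A}$ is the identity. By (R1), every deductive filter of $\vdash^\kappa$ on $\A$ is one of $\vdash$ on $\B$. So the intersection \eqref{Eq:Suszko} for $\vdash$ is contained in that for $\vdash^\kappa$, which is the identity relation.

(iii): Let $\N$ be the algebra of normal terms of $\W$. Let $G$ consist of all normal terms except the variables and the terms $e_\delta(a,b)$ with $\delta\in\Delta$ and $a\neq b$. Then $\langle\N,G\rangle$ satisfies (R1), because $G$ contains all normal terms headed by $u_0$. It satisfies (R2), because for $\delta\in\Delta$ we have $e_\delta(a,b)\in G$ if and only if $a=b$. Hence its quotient by $\theta=\Omega^{\N}G$ is a model of $\vdash^\kappa$.

If $\Delta\neq\emptyset$, then $\theta$ is the identity relation. If $\Delta=\emptyset$, then $G$ separates the variables from the other normal terms. In both cases $\N/\theta$ is non-trivial and Lemma \ref{Lem:normal}(ii) applies. We conclude by Lemma \ref{Lem:prime}.
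\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:approx} for $\Equiv$ and $\Log^+$]
Choose a logic $\vdash_x$ representing each $x\in X$. Let $\kappa$ exceed the number of unary formulas of every $\vdash_x$, and set $s(x)={\vdash_x^\kappa}$. By Lemma \ref{Lem:logic}, this is a prime below $x$.

Let $\tau$ be an interpretation of $\bigotimes_{y\in Y}{\vdash_y^\kappa}$ in $\vdash_w$. As before, $\tau(\bar u_\alpha)=\tau(\bar u_\beta)$ for some $\alpha<\beta$. Let $M$ be a model of $\vdash_w$. By Theorem \ref{Thm:JM}(ii), we may view $M^\tau$ as a subdirect substructure of $\bigotimes_yM_y$, where $M_y$ is a model of $\vdash_y^\kappa$. Since $\bar u_\alpha$ and $\bar u_\beta$ agree on $M^\tau$ and the projections are surjective, $u_\alpha$ and $u_\beta$ agree on every $M_y$. By Lemma \ref{Lem:logic}(ii), the reduct of $M_y$ to the language of $\vdash_y$ is a model of $\vdash_y$. Applying Theorem \ref{Thm:JM}(ii) again, we see that the reduct of $M^\tau$ to the language of $\bigotimes_y{\vdash_y}$ is a model of this logic. Hence $\bigwedge Y\leq w$.
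\end{proof}

\begin{Corollary}
In each of $\Var$, $\Equiv$, and $\Log^+$, every element is the least upper bound of the primes below it.
\end{Corollary}

\begin{proof}
If $x\nleq w$, apply (C2) to $\{x,w\}$. Then $s(x)$ is a prime below $x$ and not below $w$.
\end{proof}

\section{Independent families}

It remains to establish (C3). Graphs will be undirected and loopless, and may be infinite. Given a graph $G$, let $\K_G$ be the switching variety with a marker $u_v$ for every vertex $v$ and a ternary switch $\sigma_{vw}$ for every ordered pair of adjacent vertices, subject to
\[
\sigma_{vw}(u_v(z),x_1,x_2)\approx x_1,\qquad\sigma_{vw}(u_w(z),x_1,x_2)\approx x_2.
\]
In a non-trivial member of $\K_G$, adjacent vertices have distinct marker operations.

\begin{Lemma}\label{Lem:graphs}
If there is a homomorphism $G\to H$, then $\K_G\leq\K_H$. The converse holds when $G$ has no isolated vertices.
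\end{Lemma}

\begin{proof}
The first statement is clear. For the second, let $\tau$ be an interpretation of $\K_G$ in $\K_H$, and let $\N$ be the algebra of normal terms of $\K_H$. For a vertex $v$ of $G$, let $a_v$ be a normal term in the variable $z$ equivalent to $\tau(u_v(z))$. We claim that if $v$ and $w$ are adjacent, then $a_v$ and $a_w$ are headed by the markers of two adjacent vertices of $H$. As $G$ has no isolated vertices, this yields a homomorphism $G\to H$.

Let $t(y,x_1,x_2)$ be a normal term equivalent to $\tau(\sigma_{vw}(y,x_1,x_2))$. Then
\begin{equation}\label{Eq:separate}
t^{\N}(a_v,x_1,x_2)=x_1\quad\text{and}\quad t^{\N}(a_w,x_1,x_2)=x_2.
\end{equation}
Thus $t$ is neither a variable nor headed by a marker. Define $t_0=t$ and, as long as $t_j$ is headed by a switch, let $t_{j+1}$ be its first argument. Let $t_k$ be the last term obtained, so that $k\geq1$. Let $\sigma_{v'w'}$ be the head of $t_{k-1}$.

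Consider either of the two evaluations in \eqref{Eq:separate}. The head of $t_0$ fires, as its value is a variable. If the head of $t_j$ fires, then the value of $t_{j+1}$ is headed by a marker, so the head of $t_{j+1}$ fires too when $j+1<k$. Hence the value of $t_k$ is headed by $u_{v'}$ or $u_{w'}$. Since $t$ is normal, the term $t_k$ itself is not headed by one of these markers. So it is a variable, and it must be $y$. This shows that $a_v$ and $a_w$ are headed by markers in $\{u_{v'},u_{w'}\}$.

It remains to exclude that $a_v=u(b)$ and $a_w=u(c)$ for the same marker $u$. The normal terms in which $z$ occurs only as the argument of $u$ form a subalgebra of $\N$, because a switch that fires returns one of its arguments. So $t'=t^{\N}(u(z),x_1,x_2)$ is such a term, and substituting a normal term for $z$ in $t'$ leaves it normal. By \eqref{Eq:separate}, substituting $b$ must then give literally $x_1$, and substituting $c$ must give $x_2$. Hence $t'=x_1$ and $t'=x_2$, a contradiction.
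\end{proof}

To use these varieties in all three posets, we attach to each variety $\V$ a theory $\iota(\V)$ in $\PP$. If $\PP=\Var$, let $\iota(\V)=\V$. Otherwise add a binary symbol $\leftrightarrow$ to the language of $\V$. Let $\iota(\V)$ be the logic, in countably many variables, induced by the matrices $\langle\A,F\rangle$ such that the reduct of $\A$ lies in $\V$ and
\[
a\leftrightarrow b\in F\iff a=b,\qquad\text{for all }a,b\in A.
\]
By Theorem \ref{Thm:JM}(iv,v), this logic is equivalential and its models are exactly these matrices.

\begin{Lemma}\label{Lem:iota}\
\begin{enumerate}[\normalfont(i)]
\item If $\W$ is non-trivial, then $\V\leq\W$ if and only if $\iota(\V)\leq\iota(\W)$.
\item If $\iota(\V)\leq T$, then the universe of every model of $T$ is that of a member of $\V$.
\item $\iota(\K_G)$ is prime in $\PP$ for every graph $G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
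Only the case of logics needs attention, and (ii) is immediate.

(i): An interpretation of $\V$ in $\W$ extends to one of $\iota(\V)$ in $\iota(\W)$ that fixes $\leftrightarrow$. Conversely, let $\tau$ be an interpretation of $\iota(\V)$ in $\iota(\W)$. Let $\rho$ be the translation of the language of $\V$ into that of $\W$ obtained from $\tau$ by reading $\leftrightarrow$ as the first projection. Consider $\B\in\W$, and choose $\boldsymbol C\in\W$ with two distinct elements $c_0,c_1$. Expand $\B\times\boldsymbol C$ to an algebra $\A$ by letting $\langle b,c\rangle\leftrightarrow\langle b',c'\rangle$ be $\langle b,c_1\rangle$ if the two pairs are equal, and $\langle b,c_0\rangle$ otherwise. Then $\langle\A,B\times\{c_1\}\rangle$ is a model of $\iota(\W)$, so the reduct of $\A^\tau$ lies in $\V$. The projection onto $B$ is a homomorphism from this reduct onto $\B^\rho$. Hence $\B^\rho\in\V$.

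(iii): Adding $\leftrightarrow$ to $\K_G$ as an inert symbol gives a switching variety that contains the algebras of all models of $\iota(\K_G)$. Its algebra of normal terms, with the terms $a\leftrightarrow a$ designated, is a model of $\iota(\K_G)$. Apply Lemmas \ref{Lem:normal}(ii) and \ref{Lem:prime}.
\end{proof}

\begin{Proposition}\label{Prop:C3}
$\PP$ satisfies \textup{(C3)}.
\end{Proposition}

\begin{proof}
Choose an infinite cardinal $\lambda$ such that each member of $Q$ is represented by a theory with a non-trivial model of size at most $\lambda$. By Lemma \ref{Lem:appendix} in the Appendix, there are connected graphs $H_i$ ($i\in I$), each containing a triangle, with no homomorphism $H_i\to H_j$ for $i\neq j$. There is also a triangle-free graph $Z$ that is not $2^\lambda$-colourable. Let $G_i$ be the disjoint union of $Z$ and all $H_j$ with $j\neq i$, and set $r_i=\iota(\K_{G_i})$. These elements are prime by Lemma \ref{Lem:iota}(iii).

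Suppose that some $r_i$ lies below a member of $Q$. By Lemma \ref{Lem:iota}(ii), the variety $\K_{G_i}$ has a non-trivial member of size at most $\lambda$. Its marker operations give a proper colouring of $Z$ with at most $2^\lambda$ colours, which is impossible.

The graph $H_i$ maps to $G_j$ for every $j\neq i$. It does not map to $G_i$, as it is connected and maps neither to $Z$ nor to another $H_j$. By Lemmas \ref{Lem:graphs} and \ref{Lem:iota}(i), the element $\iota(\K_{H_i})$ lies below every $r_j$ with $j\neq i$, but not below $r_i$. Thus the family is independent.

It remains to show that $x=\bigwedge_ir_i$ is tame. Its factors are the $r_i$. They lie below $\iota(\K_G)\neq1$, where $G$ is the disjoint union of all the $G_i$. Now let $q_1,q_2,q_3\neq1$. Choose a field larger than some non-trivial model of each $q_k$, let $\W$ be the variety of affine spaces over it, and set $h=\iota(\W)$. A non-trivial affine space contains a line, so $h\nleq q_k$ by Lemma \ref{Lem:iota}(ii). Finally, let $E$ be the graph consisting of one edge. Since every $G_i$ has an edge, $\iota(\K_E)\leq x$. But all unary terms of $\W$ are equivalent to the identity, so an interpretation of $\K_E$ in $\W$ would make the two markers equal and $\W$ trivial. Hence $\iota(\K_E)\nleq h$, and so $x\nleq h$.
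\end{proof}

\section{The first-order theories}\label{Sec:theories}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
By Proposition \ref{Prop:C1}, Theorem \ref{Thm:approx}, and Proposition \ref{Prop:C3}, the posets $\Var$, $\Equiv$, and $\Log^+$ satisfy the hypotheses of Theorem \ref{Thm:abstract}. By Theorem \ref{Thm:JM}(iii), the subposet $\Log^+$ is definable in $\Log$ without parameters.
\end{proof}

In the remaining statements $\PP$ is $\Var$, $\Equiv$, or $\Log$. For a model $M$ of ZFC, we write $\PP^M$ for the corresponding poset as defined in $M$.

\begin{Corollary}\label{Cor:theory}
There are computable maps $\varphi\mapsto\varphi^*$ from sentences of set theory to sentences of order theory, and $\psi\mapsto\psi_*$ in the opposite direction, such that ZFC proves
\[
\varphi\iff\PP\vDash\varphi^*\qquad\text{and}\qquad\psi_*\iff\PP\vDash\psi.
\]
Hence the first-order theory of $\PP$ is many-one equivalent to that of $\langle V,\in\rangle$. Moreover, $\Var$, $\Equiv$, and $\Log$ are first-order interpretable in one another without parameters.
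\end{Corollary}

\begin{proof}
The first map is given by Theorem \ref{Thm:main}, whose proof was carried out in ZFC. The second exists because $\PP$ is a class defined without parameters. For the last statement, interpret the universe in one of the three orders, and define the other two inside it.
\end{proof}

In particular, the three theories are undecidable, and true arithmetic of every finite order reduces to each of them. By Tarski's theorem on the undefinability of truth, none of them is defined by a parameter-free formula of set theory. Also, there is a first-order sentence of lattice theory that holds in $\Var$ exactly when the continuum hypothesis holds. So, provided that ZFC is consistent, it does not settle the elementary properties of $\Var$, and neither does any consistent computably axiomatized extension of it.

\begin{Corollary}
If $M$ and $N$ are models of ZFC and $\PP^M\cong\PP^N$, then $M\cong N$. If moreover $M$ and $N$ are transitive, then $M=N$.
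\end{Corollary}

\begin{proof}
The same parameter-free formulas define a copy of $M$ in $\PP^M$ and a copy of $N$ in $\PP^N$. Isomorphic transitive models are equal.
\end{proof}

Theorem \ref{Thm:main} gives mutual first-order interpretability with the universe, but not a bi-interpretation. We have not shown that the relation ``this name denotes a theory representing $x$'' is definable in $\PP$. If it is definable without parameters, then $\PP$ has no non-trivial automorphism, and every Maltsev class with a parameter-free definition in set theory is first-order definable in $\Var$.

\begin{problem}
Are $\Var$, $\Equiv$, and $\Log$ bi-interpretable with the universe of sets? Are they rigid?
\end{problem}

\begin{problem}
Is every subset of $\Var$ first-order definable from parameters?
\end{problem}

\appendix
\section{Two families of graphs}

We use the following classical consequence of the existence of rigid relations \cite{VPH} and the universality of the category of graphs \cite{PT}: for every set $I$ there is a family of graphs indexed by $I$ with no homomorphism between members with distinct indices. The second construction below is the shift graph of Erd\H os and Hajnal \cite{EH}.

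\begin{Lemma}\label{Lem:appendix}\
\begin{enumerate}[\normalfont(i)]
\item For every set $I$ there are connected graphs $H_i$ $(i\in I)$, each containing a triangle, with no homomorphism $H_i\to H_j$ for $i\neq j$.
\item For every infinite cardinal $\mu$ there is a triangle-free graph that is not $\mu$-colourable.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): We may assume that $I$ has at least two elements. Take graphs $F_i$ with no homomorphism between distinct members, so that each of them has an edge. Let $H_i$ be obtained from $F_i$ by adding an apex adjacent to all vertices. Then $H_i$ is connected and contains a triangle.

Suppose that $f\colon H_i\to H_j$ is a homomorphism, and let $v$ be the image of the apex. Then $f$ maps $F_i$ into the neighbourhood of $v$. If $v$ is the apex of $H_j$, this is a homomorphism $F_i\to F_j$. Otherwise we obtain one by redirecting to $v$ all the vertices of $F_i$ that $f$ sends to the apex. Hence $i=j$.

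(ii): Let $\nu>2^\mu$ be a cardinal. Take as vertices the pairs $\langle\alpha,\beta\rangle$ with $\alpha<\beta<\nu$, and join $\langle\alpha,\beta\rangle$ to $\langle\beta,\gamma\rangle$. The vertices of a triangle would have distinct first coordinates $\alpha<\beta<\gamma$. The second coordinate of the first vertex would then be both $\beta$ and $\gamma$. So the graph is triangle-free.

Given a proper colouring with $\mu$ colours, let $C(\alpha)$ be the set of colours of the pairs with first coordinate $\alpha$. If $\alpha<\beta$, the colour of $\langle\alpha,\beta\rangle$ belongs to $C(\alpha)\smallsetminus C(\beta)$. Thus $C$ is injective, which contradicts $\nu>2^\mu$.
\end{proof}

\end{document}
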